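\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\On}{\mathsf{O}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Clifford foliations by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
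We give a short, self-contained proof of Radeschi's theorem that a Clifford system defines a singular Riemannian foliation of a round sphere, with quotient of constant curvature $4$, which is non-homogeneous outside three classical families. One formula gives vector fields spanning all the leaves, and one matrix obstructs homogeneity. No classification result is used.
\end{abstract}

\maketitle

The orbits of a connected group of isometries divide a round sphere into locally equidistant submanifolds. Singular Riemannian foliations are the partitions that share this geometry, and those that do come from a group are called \emph{homogeneous}. Non-homogeneous examples of codimension one were found by Ozeki and Takeuchi \cite{OT}, and then by Ferus, Karcher and M\"unzner \cite{FKM}. Radeschi \cite{Rad} discovered that the same algebraic data yield examples of arbitrarily high codimension.

These data are the \emph{Clifford systems}: tuples $C=(P_0,\ldots,P_m)$, $m\geq 1$, of pairwise anticommuting symmetric involutions of $\RR^{2l}$. Such a tuple determines the map
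\[
\pi_C:\sphere^{2l-1}\longrightarrow\RR^{m+1},\qquad
\pi_C(x)=\big(\scal{P_0x,x},\ldots,\scal{P_mx,x}\big).
\]
Write $\DD_C$ for the closed unit disk of $\RR^{m+1}$ and $\sphere_C$ for its boundary. Our purpose is to reprove the main theorem of \cite{Rad} (Theorem 1 on arXiv, Theorem A in print).

\begin{theorem}[Radeschi]\label{T:main}
For every Clifford system $C=(P_0,\ldots,P_m)$ on $\RR^{2l}$, one has $l\geq m$ and $\pi_C$ takes values in $\DD_C$. Suppose that $l\neq m+1$ and $(m,l)\neq(1,1)$. Then:
\begin{enumerate}
\item The fibers of $\pi_C$ are connected, and they are the leaves of a singular Riemannian foliation $\fol_C$. The leaf space is $\sphere_C$ when $l=m$ and $\DD_C$ when $l>m+1$. With the quotient metric it is, respectively, a round sphere or a round hemisphere of curvature $4$.
\item $\fol_C$ is homogeneous exactly when $m=1$, or $m=2$, or $m=4$ and $P_0P_1P_2P_3P_4=\pm\Id$. With $k=l/m$, the leaves are then the orbits of the diagonal action of, respectively, $\SO(k)$ on $\RR^k\times\RR^k$, $\SU(k)$ on $\CC^k\times\CC^k$ (read $\U(k)$ if $k\leq2$), or $\Sp(k)$ on $\HH^k\times\HH^k$.
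\end{enumerate}
\end{theorem}

The statement includes two necessary corrections in low dimensions. For $(m,l)=(1,1)$ the fibers are pairs of antipodal points, as noted in \cite{MR}. For $m=2$ and $k=1,2$ there are leaves of dimension $1$ and $4$ respectively, while $\SU(k)$ has dimension $0$ and $3$.

In \cite{Rad}, the vector fields required in part (1) are obtained by treating the two strata separately and then constructing a foliated trivialization of a tube around the singular one. Part (2) is reduced, by means of a spin group of symmetries, to the list of homogeneous isoparametric families in \cite{FKM}. The case $(m,l)=(9,16)$ requires in addition a rigidity theorem, the classification of Riemannian submersions from spheres, and that of transitive actions on spheres. Mendes and Radeschi \cite[Remark 17]{MR} later gave a second proof of non-homogeneity. It uses their Jordan-algebraic description of the moduli space of invariant subspaces of a foliation, Schur's lemma and, for $m=4$, the representation theory of Clifford algebras.

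We replace these arguments with two observations. The first is that the polynomial vector fields \eqref{E:fields} span every leaf, regular or singular, so that no strata or tubes have to be studied. The second is that a group whose orbits are the fibers must commute with $T=P_0P_1P_2P_3$. Comparing the eigenspaces of $T$ with the fibers then settles all the non-homogeneous cases in a few lines, the Hopf fibration $\sphere^{15}\to\sphere^8$ among them.

Both observations have antecedents. For that Hopf fibration, our vector fields agree up to a factor with those of Nahari and Strobl \cite{NS}, who also prove its non-homogeneity by an octonionic computation. The matrix $T$ is used in \cite[5.1, 5.2]{FKM}, together with shape operators and a dimension count, to show that many isoparametric families are non-homogeneous. In Jordan theory such a product is called a tetrad, and it is the classical obstruction to reversibility of spin factors \cite{Coh}, \cite[Chapter 6]{HS}. The remaining ingredients are not new. The fibers and horizontal geodesics are described as in \cite[4.2]{FKM} and \cite[Section 2]{Rad}, although we organize everything around the single identity \eqref{E:circle} from the latter. The homogeneous cases are handled by the usual Gram matrix argument, as in \cite[Section 5]{Rad}. All of this is proved below, and no result of the cited papers is assumed.

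Section \ref{s:prelim} fixes notation. Part (1) of Theorem \ref{T:main} is proved in Section \ref{s:construction}, and part (2) in Section \ref{s:homogeneous}.

\section{Preliminaries}\label{s:prelim}

\subsection{Singular Riemannian foliations}

\begin{defn}
A partition of a Riemannian manifold into complete connected submanifolds, the \emph{leaves}, is a \emph{singular Riemannian foliation} if:
\begin{itemize}
\item some family of smooth vector fields spans, at every point, the tangent space of the leaf through that point;
\item it is \emph{transnormal}, that is, a geodesic perpendicular to a leaf at one time is perpendicular to the leaves at all times.
\end{itemize}
\end{defn}

For compact leaves, the \emph{quotient metric} on the set of leaves is the distance between leaves in the ambient manifold.

\subsection{Clifford systems}

We identify $\RR^{m+1}$ with the span $\RR_C$ of $P_0,\ldots,P_m$, taking these matrices as an orthonormal basis. Thus $\pi_C(x)=\sum_i\scal{P_ix,x}P_i$ is itself a symmetric matrix. For $P,Q\in\RR_C$ and a unit vector $x$, linearity gives
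\[
PQ+QP=2\scal{P,Q}\Id,\qquad \scal{Px,Qx}=\scal{P,Q},\qquad \scal{\pi_C(x),Q}=\scal{Qx,x}.
\]
In particular $P_0x,\ldots,P_mx$ is an orthonormal basis of the subspace $\RR_Cx$.

Each $P\in\sphere_C$ is a symmetric involution, with eigenspaces $E_\pm(P)$. Let $P^\perp$ be its orthogonal complement in $\RR_C$. A nonzero $Q\in P^\perp$ is invertible and anticommutes with $P$. It therefore exchanges the two eigenspaces, and both have dimension $l$. For a unit vector $u\in E_+(P)$, the map $Q\mapsto Qu$ embeds $P^\perp$ isometrically in $E_-(P)$. Hence $l\geq m$, and there is an orthogonal splitting
\[
E_-(P)=P^\perp u\oplus N_u,\qquad \dim N_u=l-m.
\]

\section{The construction}\label{s:construction}

Given $P\in\sphere_C$, a \emph{$P$-circle} is a geodesic of $\sphere^{2l-1}$ of the form
\[
\gamma(t)=\cos(t)\,u+\sin(t)\,v,\qquad u\in E_+(P),\quad v\in E_-(P),\quad \|u\|=\|v\|=1.
\]
Write $v=Wu+n$ with $W\in P^\perp$ and $n\in N_u$. Then $\scal{P\gamma,\gamma}=\cos(2t)$, while for $Q\in P^\perp$ we have $\scal{Q\gamma,\gamma}=\sin(2t)\scal{Qu,v}=\sin(2t)\scal{Q,W}$. Therefore
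\begin{equation}\label{E:circle}
\pi_C(\gamma(t))=\cos(2t)\,P+\sin(2t)\,W,\qquad \|W\|^2+\|n\|^2=1.
\end{equation}
We write $L_Q=\pi_C^{-1}(Q)$ for the fiber over $Q$.

\begin{prop}\label{P:fibers}
The image of $\pi_C$ is $\sphere_C$ if $l=m$, and $\DD_C$ if $l>m$. The fibers are compact submanifolds, connected if $l=m\geq2$ or $l>m+1$. Moreover, for $x\in L_Q$:
\begin{enumerate}
\item if $\|Q\|=1$, then $L_Q$ is the unit sphere of $E_+(Q)$, so $T_xL_Q=E_+(Q)\cap x^\perp$;
\item if $\|Q\|<1$, then $T_xL_Q=(\RR_Cx)^\perp\cap x^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $P\in\sphere_C$. Every unit vector equals $\gamma(t)$ for some $P$-circle $\gamma$ and some $t\in[0,\pi/2]$. By \eqref{E:circle} its image has norm at most $1$. If $l=m$ the norm is exactly $1$, because $n=0$.

The same formula gives the fiber over $\cos(2t)P$ for $t\in[0,\pi/4]$, and as $P$ varies these points exhaust $\DD_C$. For $t=0$ the fiber is the unit sphere of $E_+(P)$. For $t>0$ it consists of the points $\cos(t)u+\sin(t)v$ with $W=0$, that is, with $v\in N_u$. When $l>m$ this is an $\sphere^{l-m-1}$-bundle over $\sphere^{l-1}$. It is thus nonempty, and connected if $l>m+1$.

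Only (2) remains. If $x=Rx$ with $R\in\RR_C$, then $\|R\|=1$, and $\pi_C(x)=R$ by (1). So along a fiber $L_Q$ with $\|Q\|<1$, the vectors $x,P_0x,\ldots,P_mx$ are linearly independent. Up to a factor $2$ they are the gradients of $\|x\|^2$ and of the functions $\scal{P_ix,x}$. Hence $L_Q$ is a regular level set, with the stated tangent space.
\end{proof}

In both cases $T_xL_Q$ is orthogonal to $\RR_Cx$, since the functions $\scal{P_ix,x}$ are constant on $L_Q$. Let $\Pi_xy=y-\sum_i\scal{y,P_ix}P_ix$ be the orthogonal projection onto $(\RR_Cx)^\perp$. For $w\in\RR^{2l}$, define a polynomial vector field along $\sphere^{2l-1}$ by
\begin{equation}\label{E:fields}
X_w(x)=\Pi_x\big(\Id+\pi_C(x)\big)\big(w-\scal{w,x}x\big).
\end{equation}

\begin{prop}\label{P:fields}
At every point $x$ of every fiber $L_Q$, one has $\{X_w(x)\mid w\in\RR^{2l}\}=T_xL_Q$.
\end{prop}

\begin{proof}
The left-hand side is $\Pi_x(\Id+Q)(x^\perp)$.

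If $\|Q\|=1$, then $\Id+Q$ is twice the orthogonal projection onto $E_+(Q)$, which contains $x$. So it maps $x^\perp$ onto $E_+(Q)\cap x^\perp=T_xL_Q$, and $\Pi_x$ is the identity on this space.

If $\|Q\|<1$, the identity $(\Id-Q)(\Id+Q)=(1-\|Q\|^2)\Id$ shows that $\Id+Q$ is invertible and maps $x^\perp$ onto the hyperplane orthogonal to $(\Id-Q)x=\Pi_xx$. This hyperplane is $\{y\mid \Pi_xy\perp x\}$, and $\Pi_x$ maps it onto $(\RR_Cx)^\perp\cap x^\perp=T_xL_Q$.
\end{proof}

\begin{prop}\label{P:transnormal}
A geodesic perpendicular to some fiber is, up to parametrization, a $P$-circle for some $P\in\sphere_C$. Every $P$-circle is perpendicular to the fibers at all times.
\end{prop}

\begin{proof}
Let $z\in x^\perp$ be a unit normal to $L_Q$ at $x$. If $\|Q\|=1$, then $x\in E_+(Q)$ and $z\in E_-(Q)$, so we take $P=Q$. Otherwise $z\in\RR x+\RR_Cx$. The plane of $x$ and $z$ is then spanned by $x$ and $Px$ for some $P\in\sphere_C$, hence by the vectors $x\pm Px\in E_\pm(P)$.

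Now let $\gamma$ be a $P$-circle. When $\sin(2t)\neq0$, its plane is spanned by $\gamma(t)$ and $P\gamma(t)$, both of which are orthogonal to the fiber at $\gamma(t)$. So $\scal{\gamma'(t),X_w(\gamma(t))}=0$ for these $t$, and by continuity for all $t$. Proposition \ref{P:fields} finishes the proof.
\end{proof}

To describe the quotient, lift $Q\in\DD_C$ to the point $\widehat Q=\big(Q,\sqrt{1-\|Q\|^2}\big)$ of the closed upper unit hemisphere in $\RR_C\times\RR$. Then $\sphere_C$ becomes the equator. Let $d$ denote the spherical distance.

\begin{prop}\label{P:metric}
For $Q,R$ in the image of $\pi_C$, one has $\dist(L_Q,L_R)=\frac12\,d(\widehat Q,\widehat R)$.
\end{prop}

\begin{proof}
By \eqref{E:circle}, the lift of the image of a $P$-circle is
\begin{equation}\label{E:lift}
t\longmapsto\big(\cos(2t)\,P+\sin(2t)\,W,\ |\sin(2t)|\,\|n\|\big),
\end{equation}
a piecewise smooth curve of speed $2$. A shortest geodesic between two distinct fibers is perpendicular to them, so it is an arc of a $P$-circle. This gives $d(\widehat Q,\widehat R)\leq2\dist(L_Q,L_R)$.

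Conversely, $\widehat Q$ and $\widehat R$ lie on a half great circle in the hemisphere, which we choose inside the equator if $l=m$. Call its endpoints $(\pm P,0)$ and its midpoint $(W,b)$. Pick a unit vector $u\in E_+(P)$ and a vector $n\in N_u$ of length $b$; this is possible because $b=0$ if $l=m$. For the $P$-circle with $v=Wu+n$, the curve \eqref{E:lift} traces the given half circle as $t$ runs through $[0,\pi/2]$. This $P$-circle therefore meets $L_Q$ and $L_R$ at times that differ by $\frac12d(\widehat Q,\widehat R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Proposition \ref{P:fibers} gives the image of $\pi_C$ and shows that the fibers are compact connected submanifolds. They form a singular Riemannian foliation by Propositions \ref{P:fields} and \ref{P:transnormal}. By Proposition \ref{P:metric}, the quotient is a sphere or hemisphere of radius $\frac12$, hence of curvature $4$.
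\end{proof}

\section{Homogeneous foliations}\label{s:homogeneous}

The two propositions of this section are the two implications in Theorem \ref{T:main}(2).

\begin{prop}\label{P:obstruction}
Suppose that $m\geq3$ and that the fibers of $\pi_C$ are the orbits of a subgroup $G\subseteq\On(2l)$. Then $m=4$ and $P_0P_1P_2P_3P_4=\pm\Id$.
\end{prop}

\begin{proof}
The matrix $T=P_0P_1P_2P_3$ is a symmetric involution. It anticommutes with $P_0,\ldots,P_3$ and commutes with $P_j$ for $j\geq4$. Since $G$ preserves the quadratic forms $\scal{P_ix,x}$, it commutes with every $P_i$, and so with $T$. Hence
\begin{equation}\label{E:star}
\text{a fiber that meets an eigenspace of $T$ is contained in it.}
\end{equation}

If $m=3$, every $P_i$ exchanges the two eigenspaces of $T$. So both are nonzero, and $\pi_C$ vanishes on the unit sphere of each. The fiber $L_0$ then contradicts \eqref{E:star}.

Thus $m\geq4$. Let $4\leq j\leq m$. As $T$ commutes with $P_j$, it has an eigenvector in $E_+(P_j)$, with eigenvalue $\varepsilon=\pm1$. The unit sphere of $E_+(P_j)$ is a fiber, so \eqref{E:star} gives $T=\varepsilon\,\Id$ on $E_+(P_j)$. It follows that $T=-\varepsilon\,\Id$ on $P_0E_+(P_j)=E_-(P_j)$, and therefore $T=\varepsilon P_j$. Since the $P_j$ are linearly independent, there is only one such index $j$. So $m=4$ and $TP_4=\pm\Id$.
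\end{proof}

\begin{rem}
The isoparametric families with $(m,l)=(5,8)$, $(6,8)$, $(9,16)$ are homogeneous \cite[5.5]{FKM}, so passing to codimension one cannot decide these cases. In Proposition \ref{P:obstruction} they need no special treatment.
\end{rem}

\begin{prop}\label{P:classical}
Let $C$ satisfy the hypotheses of Theorem \ref{T:main}. If $m=1$, or $m=2$, or $m=4$ and $P_0P_1P_2P_3P_4=\pm\Id$, then the fibers of $\pi_C$ are the orbits of the action listed in part (2) of the theorem.
\end{prop}

\begin{proof}
On $E=E_+(P_0)$ consider the operators $J_r=P_1P_r|_E$, $1\leq r\leq m$. Here $J_1=\Id$, and the others are skew-symmetric, anticommute, and have square $-\Id$. When $m=4$ we also have $J_2J_3J_4=-P_1P_2P_3P_4|_E=\pm\Id$. So the $J_r$ span an algebra $\FF\cong\RR$, $\CC$ or $\HH$, in which conjugation is transposition. This makes $E$ an $\FF$-vector space of dimension $k=l/m$, with the Hermitian product
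\[
h(u,v)=\sum_{r=1}^m\scal{u,J_rv}J_r,\qquad h(u,u)=\|u\|^2.
\]
An $h$-orthonormal basis identifies $E$ with $\FF^k$, and $(u,v)\mapsto x=u+P_1v$ identifies $E\times E$ isometrically with $\RR^{2l}$. In these terms
\[
\|x\|^2=\|u\|^2+\|v\|^2,\qquad \scal{P_0x,x}=\|u\|^2-\|v\|^2,\qquad \scal{P_rx,x}=2\scal{v,J_ru}.
\]
So two points $(u,v)$ and $(u',v')$ of the sphere lie in the same fiber exactly when the two pairs have the same Gram matrix for $h$. In that case $au+bv\mapsto au'+bv'$, $a,b\in\FF$, is a well-defined $h$-isometry between their spans. It extends to $E$ by matching orthonormal bases of the orthogonal complements. The fibers are therefore the orbits of the diagonal action of $\On(k)$, $\U(k)$ or $\Sp(k)$.

Finally, let $\FF=\RR$ or $\CC$ and $k\geq3$; for $\FF=\RR$ the hypotheses force $k\geq3$. The complements are then nonzero, and multiplying one basis vector by a unit scalar makes the determinant of the extension equal to $1$. So $\SO(k)$, respectively $\SU(k)$, has the same orbits.
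\end{proof}

\end{document}
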